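\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sumstar{\sideset{}{^*}\sum}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title[Signs of products of twisted central $L$-values]{Unconditional counts for the signs of products of twisted central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,g$ be distinct weight $2$ newforms with the same level and root number, so that $L(\frac12,f\otimes\chi)L(\frac12,g\otimes\overline\chi)$ is real for primitive $\chi$ modulo a large prime $q$. We show that each sign occurs for at least $q^{1/2+c}$ characters, where $c>0$ is absolute. The previous exponent was $1/4-\eps$. We also show that the proportion of characters giving a prescribed sign has harmonic mean $\gg1$ over the primes $Q<q\le2Q$. Thus the positive proportion previously known under the Generalized Riemann Hypothesis holds unconditionally outside a set of primes of arbitrarily small density. Both results persist if the product is required to exceed $\exp(A\sqrt{\log\log q})$ in absolute value, for any fixed $A$.
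\end{abstract}

\maketitle

\section{Introduction}

The value of an $L$-function at the center of the critical strip carries arithmetic information, and one would like to know how it is distributed in a family. When the values are real, a basic question beyond non-vanishing is how often each sign occurs.

Fix distinct newforms $f,g$ of weight $2$ on $\Gamma_0(N)$, with normalized Hecke eigenvalues $\lambda_f(n),\lambda_g(n)$ and root numbers satisfying $\eps(f)\eps(g)=1$. For a primitive character $\chi$ modulo a prime $q\nmid N$, let $L(s,f\otimes\chi)=\sum_n\lambda_f(n)\chi(n)n^{-s}$. Chinta \cite{Ch} used the Galois action to prove that $L(\frac12,f\otimes\chi)$ rarely vanishes. Blomer et al.\ \cite{BFK} evaluated the twisted second moment of this family, and deduced a lower bound for a positive proportion of the central values. By the functional equation, the product
\[
L(\chi)=L(\tfrac12,f\otimes\chi)L(\tfrac12,g\otimes\overline\chi)
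\]
is real, and we set
\[
\mathcal N_\pm(q)=\#\{\chi\ (\mathrm{mod}\ q)\text{ primitive}:\ \pm L(\chi)>0\}.
\]
Bui, Evans, Lester and Pratt \cite{BELP2} recently proved that $\mathcal N_\pm(q)\gg_\eps q^{1/4-\eps}$. Assuming the Generalized Riemann Hypothesis (GRH), they obtained $\mathcal N_\pm(q)\gg q$. In this paper we more than double their exponent, and we remove GRH for most $q$.

\subsection{Main results}
The letter $q$ always denotes a prime. All of our results are unconditional.

\begin{theorem}\label{thm1}
There is an absolute constant $c>0$ such that, for every sufficiently large prime $q$,
\[
\mathcal N_+(q)\ge q^{1/2+c}\qquad\text{and}\qquad\mathcal N_-(q)\ge q^{1/2+c}.
\]
\end{theorem}

\begin{remark}
The argument of \cite{BELP2} turns a bound $O(q^\beta)$ for the two central values into the count $q^{1-2\beta-\eps}$, and it uses $\beta=3/8+\eps$ from \cite{BH}. To reach Theorem \ref{thm1} in that way one would need $\beta<1/4$, well beyond the Weyl exponent $1/3$. Our constant $c$ is computable but very small.
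\end{remark}

\begin{theorem}\label{thm2}
For all sufficiently large $Q$ we have
\[
\sum_{Q<q\le2Q}\Big(\frac{q}{\mathcal N_+(q)}+\frac{q}{\mathcal N_-(q)}\Big)\ll\frac Q{\log Q}.
\]
In particular, for every $\eta>0$, the inequalities
\[
\mathcal N_+(q)\ge\eta q\qquad\text{and}\qquad\mathcal N_-(q)\ge\eta q
\]
hold for all but a proportion $O(\eta)$ of the primes in $(Q,2Q]$. The implied constants are absolute.
\end{theorem}

\begin{remark}
Every term in the sum is at least $1$, so the bound has the correct order of magnitude. It follows, for instance, that each sign occurs for an absolute positive proportion of characters for $99\%$ of primes. It also follows that $\mathcal N_\pm(q)\ge q/\psi(q)$ for almost all primes whenever $\psi(q)\to\infty$. The recently announced proofs of GRH for Dirichlet $L$-functions (see \cite{Li}) do not cover $L(s,f\otimes\chi)$, and we make no use of them.
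\end{remark}

We can also require the product to be large. For $A\ge0$ let
\[
S_\pm(q;A)=\big\{\chi\ (\mathrm{mod}\ q)\text{ primitive}:\ \pm L(\chi)>\exp\big(A\sqrt{\log\log q}\big)\big\}.
\]

\begin{theorem}\label{thm3}
There is an absolute constant $c>0$ with the following property. For every fixed $A\ge0$ and all sufficiently large $q$ and $Q$,
\[
|S_\pm(q;A)|\ge q^{1/2+c}\qquad\text{and}\qquad\sum_{Q<q\le2Q}\frac q{|S_\pm(q;A)|}\ll_A\frac Q{\log Q}.
\]
\end{theorem}

\begin{remark}
Under GRH, \cite{BELP2} gives a positive proportion for every large $q$ with the smaller threshold $\exp(-C\sqrt{\log\log q})$, for some $C>0$. One expects $\log|L(\chi)|$ to be asymptotically normal with variance $\log\log q$. If so, $A$ cannot tend to infinity in a positive proportion result.
\end{remark}

We do not prove that $\mathcal N_\pm(q)\gg q$ for \emph{every} large prime. By Proposition \ref{prop1} below, this would follow from a sharp bound for any moment beyond the second of a single Dirichlet polynomial, whose length is a power of $q$ smaller than $q$.

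\subsection{Main propositions}\label{sec:props}
From now on $Q<q\le2Q$, and $Q$ is large in terms of $f$, $g$ and all fixed parameters. Terms $o(1)$ may depend on these data. Implied constants, and constants denoted by $C$, are absolute unless a subscript indicates otherwise. Constants in estimates involving $\eps$ may depend on $\eps$.

On the critical line the functional equation \cite[Lemma 2.1]{BFK} reads
\begin{equation}\label{eq:fe}
\xi(t)L(\tfrac12+it,f\otimes\chi)=\eps(f\otimes\chi)\overline{L(\tfrac12+it,f\otimes\chi)},
\end{equation}
where $|\eps(f\otimes\chi)|=1$ and $\xi(t)=(q^2N/4\pi^2)^{it}\,\Gamma(1+it)/\Gamma(1-it)$.

Let $p_0$ and $\ell$ be large absolute integers, chosen in Lemma \ref{lem:random}, and put
\[
\theta=10^{-5}/\ell,\qquad J=\lceil3\log\log\log Q\rceil,\qquad x_j=Q^{\theta e^{-j}}.
\]
For $0\le j<J$, let $I_j$ be the set of primes in $(x_{j+1},x_j]$ and let $\ell_j=\ell+j$. Let $I_J$ be the set of primes $p\nmid N$ in $(p_0,x_J]$ and let $\ell_J=\lceil(\log\log Q)^2\rceil$. For $h\in\{f,g\}$ write
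\[
P_{h,j}(\chi)=\sum_{p\in I_j}\frac{\lambda_h(p)\chi(p)}{\sqrt p},\qquad E_j(z)=\sum_{k=0}^{\ell_j}\frac{z^k}{k!}.
\]
Next let $K$ be a large integer, to be fixed as an absolute constant at the end of Section \ref{sec:key}, and set
\[
\Lambda=e^K,\qquad x=x_0,\qquad y=x_K,\qquad\delta=\Lambda^{-3/4},\qquad\Delta=\delta\log Q.
\]
Thus $\log x=\Lambda\log y$. We define two mollifiers and a resonator by
\[
U=\prod_{j=K}^JE_j(-\tfrac12P_{f,j}),\qquad V=\prod_{j=0}^JE_j(-\tfrac12P_{g,j}),\qquad R=\prod_{j=0}^{K-1}E_j(\tfrac12P_{f,j}).
\]
A factor with index $j$ has length at most $x_j^{\ell_j}$, and
\begin{equation}\label{eq:length}
\sum_{j=0}^J\ell_j\theta e^{-j}\le4\cdot10^{-5},\qquad\sum_{j=K}^J\ell_j\theta e^{-j}\ll\frac K\Lambda.
\end{equation}
We take $K$ so large that $U$ has length at most $Q^{\delta/40}$.

Fix a smooth function $\phi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put
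\[
D(\chi)=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}\,\phi\Big(\frac{\log(n/Q)}{\Delta}\Big),\qquad B(\chi)=D(\chi)U(\chi)^2.
\]
Then $B$ has length at most $Q^{1-\delta/2}$, and its coefficients depend on $Q$ but not on $q$. Our first proposition says that the characters of each sign carry a fixed share of its mean square.

\begin{proposition}\label{prop1}
If the absolute constant $K$ is large enough, then for every fixed $A\ge0$,
\[
\sum_{\chi\in S_\pm(q;A)}|B(\chi)|^2\gg_Aq.
\]
\end{proposition}

The other two propositions, in which $K$ has this fixed value, limit how far the mean square can concentrate. A star restricts a sum to primitive characters or to reduced residues.

\begin{proposition}\label{prop2}
Let $k=\lceil2/\delta\rceil$. For every set $S$ of characters modulo $q$,
\[
\sum_{\chi\in S}|B(\chi)|^2\ll q^\eps\big(q^{1-1/k}+q^{1/2}|S|^{1-1/(2k)}\big).
\]
\end{proposition}

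\begin{proposition}\label{prop3}
We have
\[
\sum_{Q<q\le2Q}\ \sumstar_{\chi\,(\mathrm{mod}\,q)}|B(\chi)|^4\ll\frac{Q^2}{\log Q}.
\]
\end{proposition}

\subsection{Discussion of the proofs and plan of the paper}
We detect signs as in \cite{BELP2}, by comparing the means of $L(\chi)$ against two weights of equal modulus, one of them non-negative. Gonek and Ivi\'c \cite{GI} used a related comparison for Hardy's function. Mollifiers shaped like Euler products go back to Radziwi\l\l\ and Soundararajan \cite{RS}; see also Harper \cite{Ha}. The random model that we use to compute with them is taken from \cite{BELP1}.

The comparison shows that each sign carries a fixed share of a weighted mean of $|L(\chi)|$. To turn this into a count we would like to apply large value estimates, or the large sieve, to the approximate functional equation. That sum has length $q$, and it becomes longer once it is mollified. Both of our applications need a length smaller than $q$ by a power.

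The resonator $R$, used in the spirit of \cite{So}, removes this obstacle. It favors characters for which $|L(\frac12+it,f\otimes\chi)|$ has a peak of width about $1/\log x$ at $t=0$. The terms with $n>Q^{1-\delta}$ in the approximate functional equation are controlled by an average of the same function over the much wider window $|t|\ll1/\Delta$. Under the new weight they can therefore be discarded.

We deduce the theorems in Section \ref{sec:thms}. Section \ref{sec:key} proves Proposition \ref{prop1} from mean value estimates established in Section \ref{sec:means}. Section \ref{sec:sieve} contains the proofs of Propositions \ref{prop2} and \ref{prop3}. The former is the Hal\'asz--Montgomery method combined with reflection and a high power, as in Jutila's work \cite{Ju}. For the latter, the usual large sieve loses a factor $\log Q$, and Wolke's version for prime moduli \cite{Wo} loses $\log\log Q$. Iwaniec \cite{Iw} removed the loss for coefficients supported on integers free of small primes. We instead confine it to a set of major arcs, where the functional equations of the twists of $f$ give a power saving.

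\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec:thms}

Since $\mathcal N_\pm(q)\ge|S_\pm(q;0)|$, the first two theorems follow from the third. The last assertion of Theorem \ref{thm2} is then Markov's inequality.

\begin{proof}[Proof of Theorem \ref{thm3} assuming Propositions \ref{prop1}, \ref{prop2} and \ref{prop3}]
Let $S=S_\pm(q;A)$. Propositions \ref{prop1} and \ref{prop2} give $q\ll_Aq^{1/2+\eps}|S|^{1-1/(2k)}$. Since $\frac k{2k-1}=\frac12+\frac1{4k-2}$, the first claim holds with $c=1/(4k)$.

By Proposition \ref{prop1} and the Cauchy--Schwarz inequality,
\[
\frac q{|S|}\ll_A\frac1q\ \sumstar_{\chi\,(\mathrm{mod}\,q)}|B(\chi)|^4.
\]
Summing over $q$ and applying Proposition \ref{prop3} gives the second claim.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec:key}

Write $\av F=\frac1{q-2}\sum^*_\chi F(\chi)$ and $L_h(t)=L(\frac12+it,h\otimes\chi)$, suppressing $\chi$ from the notation. To reach large values of $|L(\chi)|$ we use one more weight. For fixed $a\ge1$ let
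\[
T=E_J\big(\tau P_{f,J}+\tau P_{g,J}\big),\qquad\tau=\frac a{\sqrt{\log\log Q}}.
\]
In this section and the next, implied constants are independent of $K$ and $a$ unless indicated. The following estimates are proved in Section \ref{sec:means}.

\begin{proposition}\label{prop:mixed}
We have
\[
\Big|\av{L(\chi)\,U^2\,\overline R^2\,\overline V^2|T|^2}\Big|\gg e^{2a^2}\Lambda,\qquad\av{L(\chi)|URVT|^2}=o(1).
\]
\end{proposition}

\begin{proposition}\label{prop:square}
The following bounds hold.
\begin{itemize}
\item[(i)] With $v=|t|\log y$,
\[
\av{|L_f(t)U^2RT|^2}\ll
\begin{cases}e^{2a^2}\Lambda^{5/4}v^{-1}&\text{if }0<v\le1,\\ e^{2a^2}\Lambda^{9/4}v^{C}&\text{if }v>1.\end{cases}
\]
\item[(ii)] $\av{|L_g(0)V^2RT|^2}\ll e^{2a^2}\Lambda^{1/4}$ and $\av{|L_g(0)V^2R^2T^2|^2}\ll e^{8a^2}\Lambda$.
\item[(iii)] $\av{|L_f(0)U^2|^2}\ll\Lambda$ and $\av{|L_g(0)V^2R^2|^2}\ll\Lambda$.
\item[(iv)] $\av{|URVT|^4}\ll(\log Q)^C$ and $\av{|M|^2}\ll(\log\log Q)^C$, where $M$ is the product of those factors of $URV$ with index $j<J$.
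\end{itemize}
\end{proposition}

We first record an approximate functional equation that omits the terms near $n=q$.

\begin{lemma}\label{lem:afe}
For every primitive $\chi$ modulo $q$ and every $m\ge3$,
\[
|L_f(0)|\le2|D(\chi)|+O_m\bigg(\int_{\mathbb R}|L_f(t)|\frac{\Delta\,dt}{(1+\Delta|t|)^m}\bigg).
\]
\end{lemma}

\begin{proof}
Let $\Phi(w)=-\int\phi'(u)e^{uw}\,du$. This function is entire, decays rapidly in vertical strips, and satisfies $\Phi(0)=1$. By Mellin inversion,
\[
D(\chi)=\frac1{2\pi i}\int_{(1)}L(\tfrac12+s,f\otimes\chi)Q^s\Phi(\Delta s)\frac{ds}s.
\]
Moving the contour to the imaginary axis gives
\[
D(\chi)=\tfrac12L_f(0)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}L_f(t)Q^{it}\Phi(i\Delta t)\frac{dt}t.
\]
We add to this identity $\eps(f\otimes\chi)$ times its complex conjugate. By \eqref{eq:fe},
\[
D(\chi)+\eps(f\otimes\chi)\overline{D(\chi)}=L_f(0)+\frac1{2\pi i}\int_{\mathbb R}L_f(t)Q^{it}\,\frac{\Phi(i\Delta t)-\xi(t)Q^{-2it}\Phi(-i\Delta t)}t\,dt.
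\]
The factor $\xi(t)Q^{-2it}$ has modulus $1$, and it equals $1+O_N(|t|)$ for $|t|\le1$. Hence the last fraction is $O(\Delta)$ for $|t|\le1/\Delta$, and it is $O_m(\Delta(\Delta|t|)^{-m})$ otherwise.
\end{proof}

Next we show that the weight $|T|^2$ gives little mass to small values of $L(\chi)$.

\begin{lemma}\label{lem:small}
Let $a\ge\max(4A,1)$, and let $S_0$ be the set of primitive $\chi$ with $|L(\chi)|\le\exp(A\sqrt{\log\log q})$. Then
\[
\av{\mathbf 1_{S_0}|L(\chi)||URVT|^2}\ll e^{a^2}\Lambda.
\]
\end{lemma}

\begin{proof}
Put $\mathcal L=\log\log Q$, so that $|L(\chi)|\le2\exp(\frac a4\sqrt{\mathcal L})$ on $S_0$. Since $x_J^{\ell_J}<q$, orthogonality and Deligne's bound give
\[
\av{|P_{h,J}|^{2\ell_J}}\ll\ell_J!\,\Big(\sum_{p\in I_J}\frac{\lambda_h(p)^2}p\Big)^{\ell_J}\le(4\ell_J\mathcal L)^{\ell_J}.
\]
So $|P_{f,J}|+|P_{g,J}|>\mathcal L^{7/4}$ for only $O(qe^{-\mathcal L^2})$ characters. By the Cauchy--Schwarz inequality and Proposition \ref{prop:square}(iv), those lying in $S_0$ contribute $o(1)$.

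For the other characters we use that $E_J(z)=(1+o(1))e^z$ when $|z|\le\mathcal L^{7/4}$. Let $P=\re(P_{f,J}+P_{g,J})$. If $P\le\frac a2\sqrt{\mathcal L}$, then $|T|^2\le2e^{a^2}$. By Proposition \ref{prop:square}(iii), such characters contribute at most
\[
2e^{a^2}\av{|L_f(0)U^2|\,|L_g(0)V^2R^2|}\ll e^{a^2}\Lambda.
\]
If $P>\frac a2\sqrt{\mathcal L}$, then
\[
|URVT|^2\le2|M|^2e^{-(1-2\tau)P}\le2|M|^2\exp\big(-\tfrac a3\sqrt{\mathcal L}\big).
\]
By Proposition \ref{prop:square}(iv), these characters contribute $\ll\mathcal L^C\exp(-\frac a{12}\sqrt{\mathcal L})=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1} assuming Propositions \ref{prop:mixed} and \ref{prop:square}]
The two weights in Proposition \ref{prop:mixed} have the same modulus. Since $\max(\pm u,0)=\frac12(|u|\pm u)$ for real $u$, we obtain
\[
\av{\max(\pm L(\chi),0)|URVT|^2}\gg e^{2a^2}\Lambda.
\]
Let $S=S_\pm(q;A)$, and take $a=\max(4A,a_0)$ with $a_0$ a large absolute constant. Lemma \ref{lem:small} then gives
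\begin{equation}\label{eq:signal}
\av{\mathbf 1_S|L_f(0)L_g(0)||URVT|^2}\ge c_1e^{2a^2}\Lambda,
\end{equation}
where $c_1>0$ is absolute.

We bound $|L_f(0)|$ in \eqref{eq:signal} by Lemma \ref{lem:afe}, taking $m=C+3$ with $C$ as in Proposition \ref{prop:square}(i). Put $\Theta=\Delta/\log y=\Lambda^{1/4}/\theta$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:square}(i),(ii), the integral in Lemma \ref{lem:afe} contributes
\begin{align*}
&\ll\av{|L_g(0)V^2RT|^2}^{1/2}\int_{\mathbb R}\av{|L_f(t)U^2RT|^2}^{1/2}\frac{\Delta\,dt}{(1+\Delta|t|)^m}\\
&\ll e^{2a^2}\Lambda^{1/8}\bigg(\Lambda^{5/8}\int_0^1\frac{\Theta v^{-1/2}\,dv}{(1+\Theta v)^m}+\Lambda^{9/8}\int_1^\infty\frac{\Theta v^{C/2}\,dv}{(\Theta v)^m}\bigg)\\
&\ll e^{2a^2}\big(\Lambda^{3/4}\Theta^{1/2}+\Lambda^{5/4}\Theta^{-2}\big)\ll e^{2a^2}\Lambda^{7/8}.
\end{align*}
Now fix $K$ so large that this contribution is at most $\frac12c_1e^{2a^2}\Lambda$. The choice is absolute; in particular, it does not depend on $A$. What remains of \eqref{eq:signal} is
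\[
1\ll\av{\mathbf 1_S|B|\,|L_g(0)V^2R^2T^2|}\le\av{\mathbf 1_S|B|^2}^{1/2}\av{|L_g(0)V^2R^2T^2|^2}^{1/2}.
\]
The last factor is $O_A(1)$ by Proposition \ref{prop:square}(ii), and the result follows.
\end{proof}

\section{Proofs of Propositions \ref{prop:mixed} and \ref{prop:square}}\label{sec:means}

Our input is the twisted second moment of Blomer et al.\ \cite[Theorems 1.18 and 5.1]{BFK}. For $f_1,f_2\in\{f,g\}$, $t\in\mathbb R$ and $n_1,n_2\in\mathbb N$, put
\begin{gather*}
Z_{f_1,f_2}(s)=\sum_{m_1n_1=m_2n_2}\frac{\lambda_{f_1}(m_1)\lambda_{f_2}(m_2)}{m_1^{1/2+s+it}m_2^{1/2+s-it}},\\
\gamma_t(s)=\Big(\frac{q^2N}{4\pi^2}\Big)^s\,\frac{\Gamma(1+s+it)\Gamma(1+s-it)}{|\Gamma(1+it)|^2}\cos\Big(\frac{\pi s}{12}\Big)^{-48}.
\end{gather*}

\begin{lemma}\label{lem:BFK}
Let $n_1,n_2\le q^{1/2}$ be coprime to $N$. Then
\begin{align*}
\av{L_{f_1}(t)\overline{L_{f_2}(t)}\chi(n_1)\overline\chi(n_2)}
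&=\frac1{2\pi i}\int_{(2)}\gamma_t(s)\big(Z_{f_1,f_2}(s)+Z_{f_2,f_1}(s)\big)\frac{ds}s\\
&\quad+O_{f,g}\big((1+|t|)^C(n_1+n_2)^{3/2}q^{-1/145}\big).
\end{align*}
\end{lemma}

The main term is the diagonal of the approximate functional equation, and we have used $\eps(f_1)\eps(f_2)=1$. Its exact normalization is unimportant: a constant factor, or another power of $N$ in $\gamma_t$, would change nothing below.

We also need standard facts from Rankin--Selberg theory; see \cite[Chapter 5]{IK} or \cite[Chapter 2]{BFK}. Let $\mathcal R_{f_1,f_2}(w)=\sum_n\lambda_{f_1}(n)\lambda_{f_2}(n)n^{-w}$. In terms of Satake parameters, its Euler factor at $p\nmid N$ is
\[
(1-p^{-2w})\prod_{i,j\le2}\big(1-\alpha_{f_1,i}(p)\alpha_{f_2,j}(p)p^{-w}\big)^{-1}.
\]
At $p\mid N$ the factor is $(1-\lambda_{f_1}(p)\lambda_{f_2}(p)p^{-w})^{-1}$, and there $|\lambda_{f_i}(p)|\le p^{-1/2}$. The series continues to $\re w\ge3/5$ with polynomial growth. Its only singularity in this region is a simple pole at $w=1$ when $f_1=f_2$. Finally, as $z\to\infty$,
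\begin{equation}\label{eq:mertens}
\sum_{p\le z}\frac{\lambda_{f_1}(p)\lambda_{f_2}(p)}p=\mathbf 1_{f_1=f_2}\log\log z+c_{f_1,f_2}+o(1).
\end{equation}

\subsection{The random model}
Let $X$ be the completely multiplicative function whose values $X(p)$ are independent and uniform on the unit circle. Set $\mathcal P=I_0\cup\dots\cup I_J$ and
\[
L_p(s,h,X)=\sum_{k\ge0}\lambda_h(p^k)X(p)^kp^{-ks}.
\]

Call a Dirichlet polynomial $F$ \emph{admissible} if it is a product of factors $E_j(\alpha P_{f,j}+\beta P_{g,j})$ with $\alpha,\beta$ real and $|\alpha|+|\beta|\le\frac12$, at most six for each $j$. For $p\in I_j$, its \emph{symbol} $a_F(p)$ is the sum of $\alpha\lambda_f(p)+\beta\lambda_g(p)$ over the factors with index $j$. By \eqref{eq:length} and Deligne's bound,
\begin{equation}\label{eq:coeff}
F(\chi)=\sum_{n\le Q^{1/1000}}\frac{b_F(n)\chi(n)}{\sqrt n},\qquad b_F(n)\in\mathbb R,\quad|b_F(n)|\le d_6(n).
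\end{equation}
For admissible $F_1,F_2$ and $m\in\{0,1,2\}$ define
\begin{gather*}
\mathcal E^{(m)}_{f_1,f_2}(s,t)=\E\Big(F_1(X)F_2(\overline X)\prod_{p\in\mathcal P}L_p(\tfrac12+s+it,f_1,X)^mL_p(\tfrac12+s-it,f_2,\overline X)^m\Big),\\
\Sigma^{(m)}_{f_1,f_2}(t)=\re\sum_{p\in\mathcal P}\frac{\big(m\lambda_{f_1}(p)p^{-it}+a_{F_1}(p)\big)\big(m\lambda_{f_2}(p)p^{it}+a_{F_2}(p)\big)}p.
\end{gather*}

\begin{lemma}\label{lem:random}
If $p_0$ and $\ell$ are large enough, then uniformly for $t\in\mathbb R$ and $|s|\le1/\log Q$,
\[
\big|\mathcal E^{(m)}_{f_1,f_2}(s,t)\big|\asymp\exp\big(\Sigma^{(m)}_{f_1,f_2}(t)\big).
\]
\end{lemma}

\begin{proof}
Let $p\in\mathcal P$, and let $u,v$ be complex numbers of modulus at most $12$. Expanding in powers of $X(p)$ and $\overline{X(p)}$, and taking $p_0$ large, we find that
\begin{multline}\label{eq:local}
\E\Big(e^{(uX(p)+v\overline{X(p)})/\sqrt p}L_p(\tfrac12+s+it,f_1,X)^mL_p(\tfrac12+s-it,f_2,\overline X)^m\Big)\\
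=\exp\Big(\frac{(m\lambda_{f_1}(p)p^{-s-it}+u)(m\lambda_{f_2}(p)p^{-s+it}+v)}p+O\Big(\frac1{p^2}\Big)\Big).
\end{multline}
Let $\sigma_j=\sum_{p\in I_j}1/p$. The product of \eqref{eq:local} over $p\in I_j$ has modulus between $e^{-C\sigma_j}$ and $e^{C\sigma_j}$. Denote this product by $\Pi_j$ when $u=a_{F_1}(p)$ and $v=a_{F_2}(p)$.

Cauchy's formula for the tail of the exponential series gives
\[
E_j(w)=e^w-\frac1{2\pi i}\oint_{|z|=2}\frac{e^{zw}\,dz}{z^{\ell_j+1}(z-1)},
\]
and the measure in this integral has total variation at most $2^{-\ell_j}$. By independence, $\mathcal E^{(m)}_{f_1,f_2}(s,t)$ is a product over $j$. In the $j$th term we apply the last formula to each of the at most twelve factors $E_j$, and then use \eqref{eq:local}. The $j$th term is therefore
\[
\Pi_j+O(2^{-\ell_j}e^{C\sigma_j})=\Pi_j\big(1+O(2^{-\ell_j}e^{2C\sigma_j})\big).
\]
We have $\sigma_j\le2$ for $j<J$, and $\sigma_J\le\log\log Q$. So the relative errors sum to $O(2^{-\ell})+o(1)$, which is less than $\frac12$ if $\ell$ is large. Finally $p^{-s}=1+O(\log p/\log Q)$, whence $\prod_j|\Pi_j|\asymp\exp(\Sigma^{(m)}_{f_1,f_2}(t))$.
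\end{proof}

\subsection{A general mean value estimate}

\begin{lemma}\label{lem:mean}
Let $F,F_1,F_2$ be admissible.
\begin{itemize}
\item[(i)] There are $\kappa_1,\kappa_2$ with $|\kappa_i|\asymp1$ such that
\[
\av{L(\chi)F_1\overline{F_2}}=\kappa_1\exp\big(\Sigma^{(1)}_{f,g}(0)\big)+\kappa_2\exp\big(\Sigma^{(1)}_{g,f}(0)\big)+o(1).
\]
\item[(ii)] For $h\in\{f,g\}$ and $t\in\mathbb R$,
\[
\av{|L_h(t)F|^2}\ll(1+|t|)^C\exp\Big(\sum_{p\in\mathcal P}\frac{|\lambda_h(p)p^{-it}+a_F(p)|^2}p\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The series $Z_{f_1,f_2}(s)$ equals $\mathcal R_{f_1,f_2}(1+2s)$ times a product over $p\mid n_1n_2$. This product is holomorphic and $O((n_1n_2)^\eps)$ for $\re s\ge-1/5$. We move the contour in Lemma \ref{lem:BFK} to $\re s=-1/5$, where the integral is absorbed by the error term. This leaves the residue at $s=0$.

Let $\mathcal R^\flat_{f_1,f_2}$ denote $\mathcal R_{f_1,f_2}$ with the Euler factors at $p\in\mathcal P$ removed. Since $\E(X(m)\overline{X(n)})=\mathbf 1_{m=n}$, we have
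\[
\sum_{n_1,n_2}\frac{b_{F_1}(n_1)b_{F_2}(n_2)}{\sqrt{n_1n_2}}Z_{f_1,f_2}(s)=\mathcal R^\flat_{f_1,f_2}(1+2s)\,\mathcal E^{(1)}_{f_1,f_2}(s,t).
\]
Summing the error terms by means of \eqref{eq:coeff}, we conclude that
\begin{multline}\label{eq:residue}
\av{L_{f_1}(t)\overline{L_{f_2}(t)}F_1\overline{F_2}}
=\operatorname*{Res}_{s=0}\frac{\gamma_t(s)}s\mathcal R^\flat_{f_1,f_2}(1+2s)\big(\mathcal E^{(1)}_{f_1,f_2}(s,t)+\mathcal E^{(1)}_{f_2,f_1}(s,t)\big)\\
+O\big((1+|t|)^CQ^{-1/300}\big).
\end{multline}

In case (i) the pole is simple and $\gamma_0(0)=1$. By \eqref{eq:mertens} and Abel's theorem,
\[
\log\mathcal R^\flat_{f,g}(1)=\sum_{p\notin\mathcal P}\frac{\lambda_f(p)\lambda_g(p)}p+O(1)=O(1).
\]
Here the primes $p>x$ contribute $o(1)$, and each $p\mid N$ contributes $O(p^{-2})$. Now (i) follows from Lemma \ref{lem:random}.

In case (ii) we write the residue as an integral over $|s|=1/\log Q$. On this circle $\gamma_t(s)\ll1+|t|$. The simple pole gives $|\mathcal R_{h,h}(1+2s)|\asymp\mathcal R_{h,h}(1+2/\log Q)$, and the product of the Euler factors over $\mathcal P$ varies by a bounded factor around the circle. Hence
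\[
\mathcal R^\flat_{h,h}(1+2s)\ll\mathcal R^\flat_{h,h}\Big(1+\frac2{\log Q}\Big)\ll\exp\Big(4\sum_{p>x}p^{-1-2/\log Q}\Big)\ll1,
\]
because $x=Q^\theta$ and $\theta$ is absolute. Lemma \ref{lem:random} now bounds the residue. The error term in \eqref{eq:residue} is acceptable, since the exponential in (ii) is at least $1$.
\end{proof}

\subsection{Proof of the two propositions}
The symbols of $U$, $V$, $R$ and $T$ are, in this order,
\[
-\tfrac12\lambda_f(p)\mathbf 1_{p\le y},\qquad-\tfrac12\lambda_g(p),\qquad\tfrac12\lambda_f(p)\mathbf 1_{p>y},\qquad\rho(p):=\tau\big(\lambda_f(p)+\lambda_g(p)\big)\mathbf 1_{p\in I_J}.
\]
In this subsection all sums over $p$ are restricted to $\mathcal P$. By \eqref{eq:mertens},
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_{p>y}\frac{\lambda_f(p)^2}p=\log\Lambda+o(1),\qquad\sum_p\frac{\rho(p)^2}p=2a^2+o(1),\\
\sum_{p\le y}\frac{(\lambda_f(p)-\lambda_g(p))^2}p\sim2\log\log Q.
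\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
We apply Lemma \ref{lem:mean}(i), first with $F_1=U^2T$ and $F_2=R^2V^2T$. Both $\lambda_f+a_{F_1}$ and $\lambda_g+a_{F_2}$ equal $\lambda_f\mathbf 1_{p>y}+\rho$, so
\[
\Sigma^{(1)}_{f,g}(0)=\log\Lambda+2a^2+o(1).
\]
On the other hand,
\[
\Sigma^{(1)}_{g,f}(0)=\sum_{p\le y}\frac{\rho(p)^2-(\lambda_f(p)-\lambda_g(p))^2}p+O(K),
\]
which tends to $-\infty$ by \eqref{eq:sums}. This proves the first claim. For $F_1=F_2=URVT$ we have
\[
\Sigma^{(1)}_{f,g}(0)=\Sigma^{(1)}_{g,f}(0)=\sum_{p\le y}\frac{\rho(p)^2-\frac14(\lambda_f(p)-\lambda_g(p))^2}p+O(K).
\]
This also tends to $-\infty$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
Parts (ii) and (iii) follow at once from Lemma \ref{lem:mean}(ii) and \eqref{eq:sums}. Indeed, in the four cases $\lambda_h+a_F$ equals, respectively,
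\[
\tfrac12\lambda_f\mathbf 1_{p>y}+\rho,\qquad\lambda_f\mathbf 1_{p>y}+2\rho,\qquad\lambda_f\mathbf 1_{p>y},\qquad\lambda_f\mathbf 1_{p>y}.
\]
For (iv), orthogonality gives $\av{|F|^2}\ll\E|F(X)|^2$ for admissible $F$. We apply Lemma \ref{lem:random} with $m=0$ to $F=(URVT)^2$ and to $F=M$, noting in the second case that $\sum_{p>x_J}1/p\ll J$.

It remains to prove (i). For $F=U^2RT$, the sum in Lemma \ref{lem:mean}(ii) is
\[
\sum_{p\le y}\frac{|\lambda_f(p)(p^{-it}-1)+\rho(p)|^2}p+\sum_{p>y}\frac{\lambda_f(p)^2}p\Big(\frac54+\cos(t\log p)\Big).
\]
Since $|p^{-it}-1|\le\min(2,|t|\log p)$, we have
\begin{equation}\label{eq:shift}
\sum_{p\le y}\frac{|p^{-it}-1|}p\ll\log(2+|t|\log y).
\end{equation}
So the first sum is at most $2a^2+O(\log(2+v))$. The second is at most $\frac94\log\Lambda+o(1)$, which settles the case $v>1$. If $0<v\le1$, then partial summation and \eqref{eq:mertens} give
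\[
\sum_{p>y}\frac{\lambda_f(p)^2\cos(t\log p)}p=\int_v^{\Lambda v}\frac{\cos u}u\,du+o(1)\le\log\frac1v+O(1),
\]
and the proof is complete.
\end{proof}

\section{Proofs of Propositions \ref{prop2} and \ref{prop3}}\label{sec:sieve}

The parameters $K$, $\Lambda$ and $\delta$ are now absolute constants.

\subsection{Large values for a single modulus}

\begin{proof}[Proof of Proposition \ref{prop2}]
Put $Y_0=q^{1-1/k}$. Then $B(\chi)=\sum_{n\le Y_0}b_n\chi(n)$ with $\sum|b_n|^2\ll q^\eps$. The even function $W(u)=(\sin(\pi u/2)/u)^2$ is non-negative, is at least $1$ on $[0,1]$, and has Fourier transform supported in $[-\frac12,\frac12]$. Let $G(\psi)=\sum_{n\in\mathbb Z}W(n/Y_0)\psi(n)$. By duality and Schur's test,
\[
\sum_{\chi\in S}|B(\chi)|^2\ll q^\eps\max_{\chi\in S}\sum_{\chi'\in S}|G(\chi\overline{\chi'})|.
\]
The term $\chi'=\chi$ is $O(Y_0)$. For non-principal $\psi$, Poisson summation gives
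\[
|G(\psi)|\le\frac{2Y_0}{\sqrt q}\bigg|\sum_{1\le m\le q^{1/k}/2}\widehat W\Big(\frac{mY_0}q\Big)\overline\psi(m)\bigg|.
\]
The $k$th power of the last sum has length less than $q$ and coefficients $O(q^\eps)$. By orthogonality,
\[
\Big(\sumstar_{\psi\,(\mathrm{mod}\,q)}|G(\psi)|^{2k}\Big)^{1/(2k)}\ll\frac{Y_0}{\sqrt q}\,q^{1/k+\eps}=q^{1/2+\eps}.
\]
H\"older's inequality in $\chi'$ finishes the proof.
\end{proof}

\subsection{Preparatory lemmas for the average over primes}
Put $H=Q^\delta$ and $Y=Q^2/H$. With $e(u)=e^{2\pi iu}$, write
\begin{gather*}
B(\chi)^2=\sum_{n\le Y}c_n\chi(n),\qquad\widehat c(\alpha)=\sum_{n\le Y}c_ne(n\alpha),\\
\Psi(\alpha)=|\widehat c(\alpha)|^2+Y^{-2}|\widehat c\,'(\alpha)|^2.
\end{gather*}
For $v\in\mathbb R$ let $v'=v/\log Q$. The weight in $D$ is a fixed smooth function of $\log n/\log Q\in[0,\infty)$, and this function has a compactly supported smooth extension to $\mathbb R$. So for $\sigma=0$ and for $\sigma=1/\log Q$, Fourier inversion provides a Schwartz function $\omega$, independent of $Q$, such that
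\begin{equation}\label{eq:fourier}
\phi\Big(\frac{\log(n/Q)}\Delta\Big)n^{-\sigma}=\int_{\mathbb R}\omega(v)n^{-iv'}\,dv\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:l2}
We have $\sum_n|c_n|^2\ll1$, and hence $\int_0^1\Psi(\alpha)\,d\alpha\ll1$.
\end{lemma}

\begin{proof}
The sum equals $\E|B(X)|^4$. By \eqref{eq:fourier} with $\sigma=0$,
\[
B(X)=\int_{\mathbb R}\omega(v)\,U(X)^2\prod_{p\le Q}L_p(\tfrac12+iv',f,X)\,dv.
\]
By Minkowski's inequality it suffices to show that $\E|U^2\prod_pL_p|^4\ll(2+|v|)^C$. Each prime $p\le Q$ outside $\mathcal P$ contributes an independent factor $1+O(\lambda_f(p)^2/p+1/p^2)$, and the product of these factors is $O(1)$. For the primes in $\mathcal P$ we use Lemma \ref{lem:random} with $m=2$ and $F_1=F_2=U^4$. By \eqref{eq:sums} and \eqref{eq:shift}, they contribute $\ll\Lambda^4(2+|v|)^C$.
\end{proof}

Let $r_0=2QH^{-9/10}$. We define the major arcs $\mathfrak M\subset\mathbb R/\mathbb Z$ to be the union of the intervals
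\[
\Big|\alpha-\frac br\Big|\le\frac{r_0}{rY},\qquad1\le r\le r_0,\quad(b,r)=1.
\]

\begin{lemma}\label{lem:major}
We have $\int_{\mathfrak M}\Psi(\alpha)\,d\alpha\ll H^{-1/2}$.
\end{lemma}

\begin{proof}
For any character $\psi$ modulo $r$, let $L_\psi(s)$ be the entire function given by $\sum_n\lambda_f(n)\psi(n)n^{-1/2-s}$ for $\re s>\frac12$. We use the standard bound
\begin{equation}\label{eq:fourth}
\sum_{r\le z}\ \sum_{\psi\,(\mathrm{mod}\,r)}\int_{-t_0}^{t_0}|L_\psi(it)|^4\,dt\ll_f(zt_0)^{2+\eps}\qquad(z,t_0\ge1).
\end{equation}
To see this, let $\psi$ have conductor $r^*$. Up to Euler factors at $p\mid r$, whose product is $O(r^\eps)$, the function $L_\psi$ is the $L$-function of a newform of level at most $N(r^*)^2$. For $r^*\asymp z_1$, the approximate functional equation \cite[Theorem 5.3]{IK} reduces its square to Dirichlet polynomials of length $\ll_f(z_1t_0)^{2+\eps}$. By the hybrid large sieve \cite[Theorem 7.17]{IK}, the primitive characters with $r^*\asymp z_1$ contribute $\ll_f(z_1t_0)^{2+\eps}$. Each of them induces $O(z/z_1)$ characters in \eqref{eq:fourth}, and we sum over dyadic $z_1\le z$.

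We now pass to additive twists. Let $\sigma=1/\log Q$ and
\[
\mathcal C(s;b/r)=\sum_nc_ne(nb/r)n^{-\sigma-s}.
\]
Write $U^4=\sum_{m\le H^{1/10}}u_m\chi(m)m^{-1/2}$, so that $|u_m|\le d_4(m)$. Let $\beta(n)$ be the Dirichlet convolution of $\lambda_f(n)n^{-iv_1'}$ and $\lambda_f(n)n^{-iv_2'}$. It is multiplicative and bounded by $d_4(n)$. For $\re s>\frac12$, formula \eqref{eq:fourier} gives
\[
\mathcal C(s;b/r)=\iint\omega(v_1)\omega(v_2)\sum_m\frac{u_m}{m^{1/2+\sigma+s}}\sum_{n\ge1}\frac{\beta(n)e(mnb/r)}{n^{1/2+s}}\,dv_1\,dv_2.
\]
Write $n=dn'$ with $d\mid r^\infty$ and $(n',r)=1$, and let $\mathcal G(\psi,k)=\sum_{u\,(\mathrm{mod}\,r)}\psi(u)e(ku/r)$. For $(b,r)=1$ the sum over $n$ equals
\[
\frac1{\varphi(r)}\sum_{\psi\,(\mathrm{mod}\,r)}\psi(b)L_\psi(s+iv_1')L_\psi(s+iv_2')\sum_{d\mid r^\infty}\frac{\beta(d)\mathcal G(\overline\psi,md)}{d^{1/2+s}}.
\]
With this substitution, the formula for $\mathcal C$ extends to $\re s=0$ by analytic continuation. Since $|\mathcal G(\psi,k)|^2\le r\cdot(k,r)$, the sum over $d$ is $O(m^{1/2}r^{1/2+\eps})$ on that line. We apply Minkowski's inequality in $m,v_1,v_2$, then orthogonality in $b$, and then \eqref{eq:fourth}. The rapid decay of $\omega$ absorbs the shifts, and we obtain
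\begin{equation}\label{eq:twists}
\sum_{r\le z}\ \sumstar_{b\,(\mathrm{mod}\,r)}\int_{-t_0}^{t_0}|\mathcal C(it;b/r)|^2\,dt\ll_fH^{1/5+\eps}(zt_0)^{2+\eps}.
\end{equation}

Let $\mathcal S(u)=\mathcal S_{b/r}(u)=\sum_{n\le u}c_ne(nb/r)$. By Plancherel's theorem for the Mellin transform,
\[
\int_0^{2Y}|\mathcal S(u)|^2\,du\ll Y\int_0^\infty|\mathcal S(u)|^2\frac{du}{u^{1+2\sigma}}=\frac Y{2\pi}\int_{\mathbb R}\frac{|\mathcal C(it;b/r)|^2}{\sigma^2+t^2}\,dt.
\]
We use \eqref{eq:twists} on dyadic ranges with $|t|\le Q^5$. For larger $|t|$ we use the bound $|\mathcal C|^2\ll Y$, which follows from Lemma \ref{lem:l2}. For $1\le z\le Q$ this yields
\begin{equation}\label{eq:partial}
\sum_{r\le z}\ \sumstar_{b\,(\mathrm{mod}\,r)}\int_0^{2Y}|\mathcal S_{b/r}(u)|^2\,du\ll Yz^2H^{1/4}.
\end{equation}

Finally, let $\eta_r=r_0/(rY)$, so that $\eta_r\ge1/Y$. Partial summation gives
\[
\widehat c(b/r+\eta)=\mathcal S(Y)e(Y\eta)-2\pi i\eta\int_0^Y\mathcal S(u)e(u\eta)\,du.
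\]
Since $\mathcal S$ is constant on $[Y,2Y]$, Plancherel's theorem implies that
\[
\int_{|\eta|\le\eta_r}|\widehat c(b/r+\eta)|^2\,d\eta\ll\eta_r^2\int_0^{2Y}|\mathcal S(u)|^2\,du.
\]
The same bound holds for $Y^{-1}\widehat c\,'$. Indeed, the sequence $(n/Y)c_ne(nb/r)$ has partial sums $Y^{-1}(u\mathcal S(u)-\int_0^u\mathcal S)$, whose norm in $L^2[0,2Y]$ is at most a constant times that of $\mathcal S$. Applying \eqref{eq:partial} to dyadic ranges of $r$, we conclude that
\[
\int_{\mathfrak M}\Psi(\alpha)\,d\alpha\ll\frac{r_0^2}YH^{1/4}\log Q=4H^{1/4-4/5}\log Q\ll H^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Let $\nu(\alpha)$ be the number of reduced fractions $b/q$ with $q\in(Q,2Q]$ prime and $|b/q-\alpha|\le1/Y$. Then $\nu(\alpha)\ll H$ for all $\alpha$, and $\nu(\alpha)\ll H/\log Q$ for $\alpha\notin\mathfrak M$.
\end{lemma}

\begin{proof}
The fractions are at least $1/(4Q^2)$ apart, which gives the first bound.

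For the second, note that each pair $(q,b)$ lies in the unit ball of the norm
\[
\|(u,v)\|=\frac1{2Q}\max\big(|u|,\,Y|u\alpha-v|\big).
\]
This ball has area $16H$. Let $\mathbf e_1=(r_1,b_1)$ and $\mathbf e_2=(r_2,b_2)$ be a basis of $\mathbb Z^2$ attaining the successive minima $\mu_1\le\mu_2$. By Minkowski's second theorem, $\mu_1\mu_2\le1/(4H)$. If $\mu_1\le H^{-9/10}$, then $|r_1|\le r_0$ and $|r_1\alpha-b_1|\le r_0/Y<1$. This forces $r_1\ne0$ and $\alpha\in\mathfrak M$. So we may assume that $\mu_1>H^{-9/10}$.

We have $|\det(\mathbf z,\mathbf z')|\le8H\|\mathbf z\|\|\mathbf z'\|$. By Cramer's rule, every lattice point $m_1\mathbf e_1+m_2\mathbf e_2$ of the ball satisfies
\[
|m_1|\le M_1:=8H\mu_2,\qquad|m_2|\le M_2:=8H\mu_1.
\]
Here $M_1\ge M_2\ge H^{1/10}$ and $M_1M_2\le16H$. Since $(r_1,r_2)=1$, for $d\le M_2$ the number of points of this box with $d\mid m_1r_1+m_2r_2$ is $4M_1M_2/d+O(M_1)$. We apply Selberg's sieve with weights supported up to $H^{1/40}$. It shows that $m_1r_1+m_2r_2$ is a prime exceeding $Q$ for
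\[
\ll\frac{M_1M_2}{\log H}+M_1H^{1/20}\ll\frac H{\log Q}
\]
points of the box.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}
Expanding primitive characters by Gauss sums gives
\[
\sumstar_{\chi\,(\mathrm{mod}\,q)}|B(\chi)|^4\le\sum_{b=1}^{q-1}|\widehat c(b/q)|^2.
\]
By the Sobolev--Gallagher inequality,
\[
|\widehat c(b/q)|^2\ll Y\int_{|\alpha-b/q|\le1/Y}\Psi(\alpha)\,d\alpha.
\]
We sum over $b$ and $q$ and apply Lemmas \ref{lem:l2}, \ref{lem:major} and \ref{lem:count}. This gives
\[
\sum_{Q<q\le2Q}\ \sumstar_{\chi\,(\mathrm{mod}\,q)}|B(\chi)|^4\ll Y\int_0^1\nu(\alpha)\Psi(\alpha)\,d\alpha\ll\frac{YH}{\log Q}+YH^{1/2}\ll\frac{Q^2}{\log Q},
\]
as required.\qed

\begin{thebibliography}{BELP2}

\bibitem[BFK]{BFK} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel, D. Mili\'cevi\'c and W. Sawin, \emph{The second moment theory of families of $L$-functions: the case of twisted Hecke $L$-functions}, Mem. Amer. Math. Soc. \textbf{282} (2023); arXiv:1804.01450.

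\bibitem[BH]{BH} V. Blomer and G. Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. \textbf{621} (2008), 53--79.

\bibitem[BELP1]{BELP1} H. M. Bui, N. Evans, S. Lester and K. Pratt, \emph{Weighted central limit theorems for central values of $L$-functions}, arXiv:2109.06829.

\bibitem[BELP2]{BELP2} H. M. Bui, N. Evans, S. Lester and K. Pratt, \emph{The signs of products of central $L$-values of twists of modular forms}, arXiv preprint, November 2026.

\bibitem[Ch]{Ch} G. Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem[GI]{GI} S. M. Gonek and A. Ivi\'c, \emph{On the distribution of positive and negative values of Hardy's $Z$-function}, J. Number Theory \textbf{174} (2017), 189--201.

\bibitem[Ha]{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

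\bibitem[Iw]{Iw} H. Iwaniec, \emph{The large sieve with prime moduli}, Rev. Mat. Iberoam. \textbf{38} (2022), 2337--2354.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[Ju]{Ju} M. Jutila, \emph{Zero-density estimates for $L$-functions}, Acta Arith. \textbf{32} (1977), 55--62.

\bibitem[Li]{Li} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem[RS]{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem[So]{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\bibitem[Wo]{Wo} D. Wolke, \emph{On the large sieve with primes}, Acta Math. Acad. Sci. Hungar. \textbf{22} (1971/72), 239--247.

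\end{thebibliography}

\end{document}
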